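\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Exact moduli of continuity for local times of stochastic differential
equations driven by fractional Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact moduli of continuity, in time and in space, of the local
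time of an elliptic stochastic differential equation in $\R^d$ driven by a
fractional Brownian motion with Hurst parameter $H>1/4$. The local time exists
if and only if $dH<1$. In that whole range, its uniform modulus is
$r^{1-dH}(\log\frac1r)^{dH}$ in time and
$\la^{(1-dH)/(2H)}(\log\frac1\la)^{1/2}$ in space, where second differences are
used if $(1-dH)/(2H)\ge1$. We identify the limiting constants and prove the
corresponding law of the iterated logarithm in time.
\end{abstract}

\section{Introduction}

Let $B$ be a $d$-dimensional fractional Brownian motion with Hurst parameter
$H\in(1/4,1)$. This paper concerns the stochastic differential equation (SDE)
\begin{equation}\label{sde}
X_t=x_0+\int_0^tV_0(X_s)\,ds+\sum_{i=1}^d\int_0^tV_i(X_s)\,dB^i_s,
\qquad t\in[0,T].
\end{equation}
The vector fields $V_i$ on $\R^d$ are bounded together with all their
derivatives, and the matrix $V=(V_1,\dots,V_d)$ is uniformly elliptic. The
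integrals are Young integrals for $H>1/2$ and geometric rough integrals for
$H\le1/2$; see \cite{FV}.

We write $L(I,x)$ for the local time (occupation density) of $X$ over an
interval $I$, and set $L(t,x)=L([0,t],x)$ and $L^*(I)=\sup_xL(I,x)$. Lou and
Ouyang \cite{LO} proved that $L$ exists when $dH<1$. For $d=1$ and $H<1/2$, and
away from time $0$, they also showed that $L$ is jointly continuous and that the
pathwise H\"older exponent
\[
\alpha(t)=\sup\Big\{\alpha>0:\ \limsup_{r\downarrow0}r^{-\alpha}L^*([t,t+r])=0\Big\}
\]
equals $1-H$. Sottinen, S\"onmez and Viitasaari \cite[Theorem 2.7]{SSV} obtained
joint continuity on compact subintervals of $(0,T)$ whenever $dH<1$. They bounded
the uniform and local moduli of $L^*$ from above by
\[
r^{1-dH}(\log\tfrac1r)^{dH+8d+\delta}\quad\text{and}\quad
r^{1-dH}(\log\log\tfrac1r)^{dH+8d+\delta},\qquad\delta>0,
\]
and noted that the logarithmic exponent is not optimal. The same exponent appears
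in the recent work \cite{HTV}. Perturbations of $B$ by a drift, and Volterra
It\^o processes, are studied in \cite{BLM,Fr}.

For linear Brownian motion, the exact moduli are due to Kesten \cite{Ke} and
Perkins \cite{Pe} in time, and to McKean \cite{Mc} and Ray \cite{Ra} in space.
For the local time $\ell$ of $B$, Xiao \cite{Xi} proved upper bounds in time with
logarithmic exponent $dH$. Laws of the iterated logarithm for $\ell$ are given in
\cite{BMX,CLRS}. Chen, Li, Rosi\'nski and Shao \cite[Theorem 2.1]{CLRS} showed
that, for $dH<1$, the limit
\begin{equation}\label{theta}
\theta=-\lim_{a\to\infty}a^{-1/(dH)}\log\PP\big(\ell(1,0)\ge a\big)
\end{equation}
exists in $(0,\infty)$, and they gave explicit bounds on it.

We extend the theorems of Kesten, Perkins and McKean--Ray to \eqref{sde}, for all
parameters for which a local time exists. Let $\Delta_zf(x)=f(x+z)-f(x)$. For
$dH<1$, put $\rho=\frac{1-dH}{2H}$ and, for integers $k>\rho$,
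\begin{equation}\label{ck}
c_*=\frac{2^{1+1/(2H)}\,\Gamma(1+\frac1{2H})}{(2\pi)^d},\qquad
c_k=c_*\int_{\R^d}\frac{|e^{i\xi_1}-1|^{2k}}{|\xi|^{1/H}}\,d\xi .
\end{equation}
The integral converges because $1/H=d+2\rho$.

\begin{theorem}\label{main}
Let $X$ solve \eqref{sde}.
\begin{itemize}
\item[(1)] If $dH\ge1$, the occupation measure of $X$ is almost surely singular.
If $dH<1$, then $X$ almost surely has a local time that is jointly continuous on
$[0,T]\times\R^d$, and $\alpha(t)=1-dH$ for all $t\in[0,T)$.
\item[(2)] Let $dH<1$. Almost surely,
\[
\lim_{r\downarrow0}\ \sup_{0\le t\le T-r}
\frac{L^*([t,t+r])}{r^{1-dH}(\log\frac1r)^{dH}}
=\max_{0\le t\le T}\frac{\theta^{-dH}}{|\det V(X_t)|}.
\]
For each $t\in[0,T)$, almost surely,
\[
\limsup_{r\downarrow0}\frac{L^*([t,t+r])}{r^{1-dH}(\log\log\frac1r)^{dH}}
=\frac{\theta^{-dH}}{|\det V(X_t)|}.
\]
\item[(3)] Let $dH<1$, $t\in(0,T]$, and let $k>\rho$ be an integer. Almost
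surely, for all $z\in\R^d$,
\[
\lim_{\la\downarrow0}\ \sup_{x\in\R^d}
\frac{|\Delta^k_{\la z}L(t,x)|}{\la^\rho\sqrt{2d\log\frac1\la}}
=\sup_{x\in\R^d}
\left(\frac{c_k\,|V(x)^{-1}z|^{2\rho}\,L(t,x)}{|\det V(x)|}\right)^{1/2}.
\]
Moreover, $L(t,\cdot)$ belongs to $C^\gamma$ for every $\gamma<\rho$, but not to
$C^\rho$.
\end{itemize}
\end{theorem}

In (3) one may take $k=1$ unless $d=1$ and $H\le1/3$, and $k=2$ always works. (At
$d=1$, $H=1/3$, where $\rho=1$, we do not determine the modulus of first
differences.) For linear Brownian motion, $\theta=1/2$ and $c_1=4$, which gives
the classical constants. To our knowledge, the two exact uniform moduli are new
even for $X=B$ when $H\ne1/2$.

Let us describe the method. The papers \cite{LO,SSV} estimate the joint law of
$(X_{t_1},\dots,X_{t_n})$ by repeated Malliavin integration by parts, and the
growth of the constants in $n$ costs logarithmic factors. We use only that $X$ is
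adapted and that $X_t-X_s$ is close to $V(X_s)(B_t-B_s)$. The error made by
freezing the coefficient at spatial scale $\la$ is a positive power of $\la$ times
the occupation density averaged at that same scale. It can therefore be absorbed
in an induction over scales. The resulting bounds let us compare $L$ with $\ell$
in the supremum norm, which leads to (2). For (3), we approximate spatial
fluctuations of $L$ by martingales that are orthogonal at distant points.

Several ingredients come from earlier work. Freezing coefficients to obtain
densities is an idea of Fournier and Printems \cite{FP}. Friesen \cite{Fr}
combined it with stochastic sewing \cite{Le} to study occupation measures, and our
block decomposition is of the same type. The variance in (3) is that of the
central limit theorems for additive functionals of $B$ in \cite{HNX,NX}; see
\cite{JNNP} for a martingale approach to those theorems.

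Section 2 contains the basic occupation estimate. Section 3 treats existence and
continuity. The exact moduli are obtained in Section 4, which ends with the proof
of Theorem \ref{main}.

\section{SDEs driven by fractional Brownian motions}

We work with a class of processes that contains the solution of \eqref{sde}, and
until Section \ref{sec:proof} we allow any $H\in(0,1)$. The letters $C,c$ denote
positive deterministic constants, and $K$ denotes an almost surely finite random
constant. They may vary between occurrences, and do not depend on scales, time
intervals or spatial points. We write $D(x,r)$ for a closed ball,
$\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|_\infty$ for the supremum
norm on $\R^d$, and $f_\la=\la^{-d}f(\cdot/\la)$.

\subsection{Conditioning and mollification}

We use the Mandelbrot--Van Ness representation
\begin{equation}\label{mvn}
B_t=\int_\R k_H(t,u)\,dW_u,\qquad
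k_H(t,u)=a_H\big[(t-u)_+^{H-1/2}-(-u)_+^{H-1/2}\big].
\end{equation}
Here $a_H$ is a normalizing constant, and $W$ is a two-sided Brownian motion for a
filtration $(\F_t)_{t\in\R}$ satisfying the usual conditions. Let
$\E_s=\E(\cdot\,|\F_s)$. For $0\le s<u$, the vector $B_u-\E_sB_u$ is independent
of $\F_s$ and Gaussian with covariance $\nu(u-s)^{2H}\mathrm{Id}$, where
$\nu=a_H^2/(2H)$. Replacing $W$ by $W^{t,r}=r^{-1/2}(W_{t+r\,\cdot}-W_t)$ replaces
$B$ by $r^{-H}(B_{t+r\,\cdot}-B_t)$.

Let $\T_N$ be the set of real $\psi\in C_c^\infty(\R^d)$ that are orthogonal to
all polynomials of degree less than $N$. It is stable under derivatives,
translations and dilations.

\begin{lemma}\label{smooth}
Let $\psi\in\T_N$ and $0\le s<u$. If the vector $y$ and the matrix $A$ are
$\F_s$-measurable and $|A^{-1}|\le\Lambda$, then
\[
|\E_s\psi_\la(y-AB_u)|\le C_{\psi,\Lambda}\,\la^{-d}
\min\big\{1,\ \la(u-s)^{-H}\big\}^{d+N}.
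\]
\end{lemma}

\begin{proof}
The bound $C\la^{-d}$ is trivial. The $N$-th derivatives of the conditional
density of $y-AB_u$ are bounded by $C(u-s)^{-(d+N)H}$. Subtract from this density
its Taylor polynomial of degree $N-1$ at $0$, and integrate against $\psi_\la$.
\end{proof}

Mollifiers with vanishing moments change sign, but they still control a positive
measure.

\begin{lemma}\label{positive}
Let $\varphi\in C_c^\infty$ with $\int\varphi=1$. For every finite positive
measure $\mu$ and every $\la>0$,
\[
\sup_x\la^{-d}\mu(D(x,\la))\le C_\varphi\|\varphi_\la*\mu\|_\infty .
\]
\end{lemma}

\begin{proof}
By scaling, take $\la=1$. Put $m(R)=\sup_x\mu(D(x,R))$. Fix $\chi\in C_c^\infty$
with $\chi\ge\1_{D(0,1)}$, and let $\chi^R=\chi(\cdot/R)$ for $R\ge1$. Then
$|\chi^R-\chi^R*\varphi|\le CR^{-1}\1_{D(0,CR)}$. Covering $D(x,CR)$ by boundedly
many balls of radius $R$, we get
\[
m(R)\le\|\chi^R*\mu\|_\infty\le CR^d\|\varphi*\mu\|_\infty+CR^{-1}m(R).
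\]
Choose $R$ large enough to absorb the last term, and use $m(1)\le m(R)$.
\end{proof}

\subsection{Frozen coefficients and occupation estimate}\label{sec:blocks}

The only property of $X$ that we need is the following.

\medskip
\noindent\textbf{Condition (C).} \emph{$X$ is continuous and adapted. There are a
continuous adapted process $\sigma$ of invertible $d\times d$ matrices and a
number $\eta>H$ such that, almost surely,}
\begin{equation}\label{C}
|X_t-X_s-\sigma_s(B_t-B_s)|\le K(t-s)^\eta,\qquad0\le s\le t\le T.
\end{equation}

By the Euler estimates for Young and rough differential equations
\cite[Chapter 10]{FV}, the solution of \eqref{sde} satisfies (C) with
$\sigma_t=V(X_t)$ and any $\eta\in(H,\min\{2H,1\})$. Another example is the sum of
$B$ and any adapted process that is H\"older continuous of order greater than $H$.

From now on we assume (C) and put $\beta=\eta/H-1>0$. For an interval
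$I\subset[0,T]$, let
\[
\mu_I=\int_I\delta_{X_u}\,du,\qquad M_\la(I)=\sup_x\la^{-d}\mu_I(D(x,\la)).
\]
The events
$\Omega_\Lambda=\{\sup_t(|X_t|+|\sigma_t|+|\sigma_t^{-1}|)\le\Lambda\}$,
$\Lambda\in\mathbb N$, exhaust $\Omega$, so it suffices to prove almost sure
statements on each of them. Fix $\Lambda$. Let $\bar\sigma_t=\sigma_t$ if
$|\sigma_t|,|\sigma_t^{-1}|\le\Lambda$, and $\bar\sigma_t=\mathrm{Id}$ otherwise.

Suppose that $dH<1$. Fix $\eps>0$, an integer $N$ and a function $\psi\ne0$ with
\begin{equation}\label{param}
\beta':=\beta-\eps\eta>0,\qquad N\ge\frac1{\eps H^2},\qquad\psi\in\T_N .
\end{equation}
For $\la=2^{-n}$, put $h=\la^{1/H-\eps}$ and $t_j=jh$. The \emph{blocks} are the
intervals $I_j=[t_j,t_{j+1})$ with $j\ge1$ and $t_{j+1}\le T$. Define
\begin{equation}\label{blocks}
Y_u=X_{t_{j-1}}+\bar\sigma_{t_{j-1}}(B_u-B_{t_{j-1}})\quad(u\in I_j),\qquad
S_j(x)=\int_{I_j}\psi_\la(x-Y_u)\,du .
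\end{equation}
Note that $S_j$ is $\F_{t_{j+1}}$-measurable. Since
$h\la^{-d}=\la^{2\rho-\eps}$ and $\la h^{-H}=\la^{\eps H}$, Lemma \ref{smooth}
gives
\begin{equation}\label{Sbounds}
|S_j(x)|\le\|\psi\|_\infty\la^{2\rho-\eps},\qquad
\sum_j|\E_{t_{j-1}}S_j(x)|\le C\la^{-d+\eps HN}\le C\la^{2\rho}.
\end{equation}
On $\Omega_\Lambda$ we have $|X_u-Y_u|\le Kh^\eta=K\la^{1+\beta'}$, which is less
than $\la$ for large $n$. For such $n$ and any $f\in C_c^\infty$, both
$f_\la(x-X_u)$ and $f_\la(x-Y_u)$ vanish unless $|x-X_u|\le C\la$. Hence
\begin{equation}\label{freeze}
\sum_{I_j\subset I}\int_{I_j}|f_\la(x-X_u)-f_\la(x-Y_u)|\,du
\le K\la^{\beta'}M_\la(I),\qquad
\sum_{I_j\subset I}|S_j(x)|\le CM_\la(I).
\end{equation}

The next estimate takes the place of bounds on joint densities.

\begin{proposition}\label{key}
Assume $dH<1$ and \eqref{param}. Almost surely, for all $\la=2^{-n}\le1$, all
intervals $I\subset[0,T]$ and all $\zeta\in[\la^{\beta'},1]$,
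\[
\|\psi_\la*\mu_I\|_\infty\le
K\big(\zeta M_\la(I)+\zeta^{-1}\la^{2\rho-2\eps}\big).
\]
\end{proposition}

\begin{proof}
Let $b=\|\psi\|_\infty\la^{2\rho-\eps}$. Fix $x$, a sign and $\zeta\le1/2$, and
put $Z_j=\pm\zeta S_j(x)/b$. Since $e^{y-y^2}\le1+y$ for $|y|\le1/2$,
\[
\E_{t_{j-1}}\exp\big(Z_j-Z_j^2-\E_{t_{j-1}}Z_j\big)\le1 .
\]
The product of these exponentials over a progression $j=j_1,j_1+2,\dots,j_2$
therefore has expectation at most $1$. Also $Z_j^2\le\zeta|Z_j|$. By Markov's
inequality, outside an event of probability $2e^{-n^2}$, the sums over this
progression satisfy
\begin{equation}\label{selfnorm}
\Big|\sum S_j(x)\Big|\le\zeta\sum|S_j(x)|+\sum|\E_{t_{j-1}}S_j(x)|
+\zeta^{-1}bn^2 .
\end{equation}
On $\Omega_\Lambda$ all the functions $\psi_\la*\mu_I$ are supported in one
deterministic ball. Let $x$ range over a $\la^{1+1/H}$-net of this ball, $\zeta$
over $\{2^{-i}:1\le i\le n\beta+1\}$, and $(j_1,j_2)$ over all pairs. There are
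$2^{O(n)}$ choices. By the Borel--Cantelli lemma, \eqref{selfnorm} holds for all
of them once $n$ is large.

The blocks contained in $I$ form two such progressions, and they cover $I$ up to
a set of length at most $3h$, which contributes at most $3b$. Thus
\eqref{Sbounds}--\eqref{selfnorm} give the asserted bound at the points of the
net. Since $\|\nabla\psi_\la*\mu_I\|_\infty\le C\la^{-d-1}$, passing to all $x$
costs $C\la^{2\rho}$. Passing to all $\zeta$ costs a factor $2$. The finitely many
remaining $n$ are absorbed in $K$.
\end{proof}

\section{Existence of local time}

For non-integer $\gamma>0$, let $[f]_\gamma$ be the H\"older seminorm of order
$\gamma-\lfloor\gamma\rfloor$ of $\nabla^{\lfloor\gamma\rfloor}f$. Call
$\varphi\in C_c^\infty$ a \emph{mollifier of order $N$} if $\int\varphi=1$ and its
moments of degrees $1,\dots,N-1$ vanish. Then $\varphi_a-\varphi_b\in\T_N$ for all
$a,b>0$.

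\begin{theorem}\label{exist}
Assume {\rm(C)} and $dH<1$. Almost surely, $X$ has a local time that is jointly
continuous on $[0,T]\times\R^d$. For every $\delta>0$ and every non-integer
$\gamma\in(0,\min\{\beta,\rho\})$, and all intervals $I\subset[0,T]$,
\begin{equation}\label{holder}
L^*(I)\le K|I|^{1-dH-\delta},\qquad
[L(I,\cdot)]_\gamma\le K|I|^{1-dH-\gamma H-\delta}.
\end{equation}
Moreover, $\alpha(t)=1-dH$ for all $t\in[0,T)$.
\end{theorem}

\begin{proof}
Choose $\eps$ so small that $\max\{\eps,\gamma\}\le\beta'$,
$3\eps<2(\rho-\gamma)$ and $3\eps H\le\delta$. Take $N$ as in \eqref{param}, a
mollifier $\varphi$ of order $N$, and $\psi=\varphi_{1/2}-\varphi$. With
$\la=2^{-n}$, put $u_n=\varphi_\la*\mu_I$, so that
$u_{n+1}-u_n=\psi_\la*\mu_I$. Let $\la_0=2^{-n_0}$ be the largest dyadic number
not exceeding $\min\{1,|I|^H\}$. Then
\begin{equation}\label{start}
\|\nabla^iu_{n_0}\|_\infty\le C|I|\la_0^{-d-i}\le C\la_0^{2\rho-i}.
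\end{equation}
Proposition \ref{key} with $\zeta=\la^\eps$, together with Lemma \ref{positive},
yields
\[
\|u_{n+1}\|_\infty\le(1+K\la^\eps)\|u_n\|_\infty+K\la^{2\rho-3\eps}.
\]
The product $\prod_{n\ge0}(1+K2^{-n\eps})$ is finite. Therefore
\[
M_\la(I)\le C\|u_n\|_\infty\le K\la_0^{2\rho-3\eps},\qquad n\ge n_0 .
\]
Insert this bound in Proposition \ref{key}, applied to $\psi$ and its derivatives
with $\zeta=(\la/\la_0)^\gamma$. Since $2\rho-2\eps-\gamma\ge\gamma$, we obtain
\begin{equation}\label{LP}
\|\nabla^i(u_{n+1}-u_n)\|_\infty\le K\la^{\gamma-i}\la_0^{2\rho-\gamma-3\eps},
\qquad n\ge n_0,\quad0\le i\le\lceil\gamma\rceil .
\end{equation}
So $u_n$ converges uniformly. Its limit $L(I,\cdot)$ is a continuous density of
$\mu_I$, bounded by $K\la_0^{2\rho-3\eps}$. To estimate an increment of
$\nabla^{\lfloor\gamma\rfloor}L(I,\cdot)$ between $x$ and $y$, sum \eqref{start}
and \eqref{LP}, with $i=\lceil\gamma\rceil$ at scales larger than $|x-y|$ and
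$i=\lfloor\gamma\rfloor$ at the others. This gives
$[L(I,\cdot)]_\gamma\le K\la_0^{2\rho-\gamma-3\eps}$, and \eqref{holder} follows.

The first bound in \eqref{holder} implies joint continuity and
$\alpha(t)\ge1-dH$. For the converse we argue as in \cite{LO}. By \eqref{C}, $X$
is $H'$-H\"older continuous for each $H'<H$. Hence
$r=\int L([t,t+r],x)\,dx\le Kr^{dH'}L^*([t,t+r])$, and $\alpha(t)\le1-dH'$.
\end{proof}

We now show that the restriction $dH<1$ is necessary.

\begin{theorem}\label{singular}
Assume {\rm(C)} and $dH\ge1$. Then $\mu=\mu_{[0,T]}$ is almost surely singular.
\end{theorem}

\begin{proof}
If $dH>1$, H\"older continuity shows that the range of $X$ has Hausdorff dimension
at most $1/H<d$. So let $dH=1$, and put $Z_R=\int_0^R\1_{\{|B_u|\le1\}}du$. We have
$\PP(|B_u|\le1)\ge c/u$ for $u\ge1$, and $\PP(|B_v|\le1\,|\,\F_u)\le C/(v-u)$.
Thus $\E Z_R\ge c\log R$ and $\E Z_R^2\le C(\log R)^2$ for $R\ge2$. The
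Paley--Zygmund inequality gives $\PP(Z_\infty=\infty)>0$.

The events $\{\int_0^\infty\1_{\{|B_u|\le a\}}du=\infty\}$, $a>0$, are nested and
have the same probability. Their intersection is invariant under the scaling of
$B$. This scaling is ergodic, because $e^{-Hs}B_{e^s}$ is a stationary Gaussian
process whose covariance tends to $0$. Hence $Z_\infty=\infty$ almost surely.

Fix $t<T$. If $0\le u-t\le\la^{1/\eta}$ and $|B_u-B_t|\le\la$, then
$|X_u-X_t|\le K\la$. So, for small $\la$,
\[
\la^{-d}\mu(D(X_t,K\la))\ge
\la^{-d}\int_t^{t+\la^{1/\eta}}\1_{\{|B_u-B_t|\le\la\}}\,du .
\]
The right side has the law of $Z_R$ with $R=\la^{1/\eta-1/H}$, so it tends to
infinity in probability. Thus the upper Lebesgue density of $\mu$ at $X_t$ is
almost surely infinite. By Fubini's theorem, $\mu$ is almost surely carried by the
set where its upper density is infinite, and that set is Lebesgue null.
\end{proof}

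\section{Regularity of local time}

In this section (C) holds and $dH<1$. Theorem \ref{exist} applies in particular to
$B$, whose local time is denoted by $\ell$.

\subsection{The time variable}

We first compare $L^*$ with $\ell^*$, uniformly over all intervals.

\begin{proposition}\label{compare}
There is $c>0$ such that, almost surely, for all $I=[t,t+r]\subset[0,T]$ with
$r\le1$,
\[
\big|L^*(I)-|\det\sigma_t|^{-1}\ell^*(I)\big|\le Kr^{1-dH+c}.
\]
\end{proposition}

\begin{proof}
The path $X_t+\sigma_t(B_u-B_t)$, $u\in I$, stays within $Kr^\eta$ of $X_u$. Its
occupation density is
\[
g(x)=|\det\sigma_t|^{-1}\,\ell\big(I,B_t+\sigma_t^{-1}(x-X_t)\big).
\]
Let $f=L(I,\cdot)$, let $\chi\in C_c^\infty$ be a probability density, and fix
$0<\gamma<\min\{1,\beta,\rho\}$. Since $\chi_\la$ has Lipschitz constant
$C\la^{-d-1}$, we have
$\|\chi_\la*(f-g)\|_\infty\le K\la^{-d-1}r^{1+\eta}$. Applying \eqref{holder} to
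both $X$ and $B$, we get
\[
\|f-g\|_\infty\le K\la^\gamma r^{1-dH-\gamma H-\delta}+K\la^{-d-1}r^{1+\eta}.
\]
Take $\la=r^{H+\kappa}$ with $\kappa=(\eta-H)/(d+2)$, and $\delta=\gamma\kappa/2$.
The two terms become $Kr^{1-dH+\gamma\kappa/2}$ and $Kr^{1-dH+\kappa}$.
\end{proof}

It remains to study $\ell^*$. Besides \eqref{theta}, we use two classical
consequences of the Fourier formula for the moments of $\ell$; see
\cite{GH,Xi} and \cite[Section 3.1]{CLRS}. For some $\gamma_0\in(0,1)$ and all
integers $m\ge1$,
\begin{equation}\label{classical}
\E\,\ell(1,x)^m\le\E\,\ell(1,0)^m,\qquad
\|\ell(1,x)-\ell(1,y)\|_{2m}\le C_m|x-y|^{\gamma_0}.
\end{equation}
Put $a(A)=(A/\theta)^{dH}$. By \eqref{theta}, for every fixed $b\in\R$ we have
$\PP(\ell(1,0)>a(A)+b)=e^{-A+o(A)}$ as $A\to\infty$.

\begin{lemma}\label{tail}
As $A\to\infty$, the following hold.
\begin{itemize}
\item[(i)] $\PP\big(\ell^*([0,1])>a(A)\big)\le e^{-A+o(A)}$.
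\item[(ii)] For each $\eps>0$ there are events $E_A$, determined by the increments
of $W$ within $U=\{u:e^{-\eps A}\le|u|\le e^{\eps A}\}$, such that for every $p$
\[
\PP(E_A)\ge e^{-A+o(A)},\qquad
\PP\big(E_A\cap\{\ell(1,0)\le a(A)\}\big)=O(e^{-pA}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\gamma\in(0,\gamma_0)$, and let
$\Xi=\sup_{0<|x-y|\le1}|\ell(1,x)-\ell(1,y)|/|x-y|^\gamma$. By
\eqref{classical} and Kolmogorov's criterion, the $\gamma$-H\"older seminorm of
$\ell(1,\cdot)$ on $z+[-2,2]^d$ has moments of each order bounded uniformly in
$z\in\mathbb Z^d$. It vanishes unless $B$ visits this cube, which has probability
at most $Ce^{-c|z|^2}$. By the Cauchy--Schwarz inequality and summation over $z$,
all moments of $\Xi$ are finite.

(i) Let $b\in(0,1)$ and $Z_x=\theta\,\ell(1,x)^{1/(dH)}$. By \eqref{theta},
$\E e^{bZ_0}<\infty$. For $p\in dH\mathbb N$, \eqref{classical} therefore gives
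$\E Z_x^p\le\E Z_0^p\le C_b(p/(eb))^p$. Markov's inequality with
$p\in(bA-1,bA]$ yields
\[
\sup_x\PP\big(\ell(1,x)>a(A)\big)\le C_be^{-bA}.
\]
Let $\delta=e^{-\kappa A}$ with $\kappa>0$. Outside an event whose probability is
$O(e^{-pA})$ for every $p$, we have $\Xi\delta^\gamma\le1$ and
$\sup_{[0,1]}|B|\le1/\delta$. Then $\ell^*([0,1])$ exceeds by at most $1$ the
maximum of $\ell(1,\cdot)$ over a $\delta$-net of $D(0,1/\delta)$ with
$Ce^{2d\kappa A}$ points. Take a union bound, and let $\kappa\downarrow0$ and
$b\uparrow1$.

(ii) Let $B^U_t=\int_Uk_H(t,u)\,dW_u$ and $R=e^{\eps A}$. We have
$\int_0^1k_H(t,u)^2dt\le C|u|^{2H-3}$ for $|u|\ge2$, and this integral is at most
$C(1+|u|^{2H-1})$ for $|u|\le1$. Hence, for $R\ge2$,
\[
\Big\|\int_0^1|B_t-B_t^U|\,dt\Big\|_p
\le C_p\big(R^{2H-2}+R^{-1}+R^{-2H}\big)^{1/2}\le C_pR^{-c}.
\]
Put $\delta=R^{-c/(d+2)}$ and $\Phi(w)=\int_0^1\chi_\delta(w_t)\,dt$, where $\chi$
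is a smooth probability density supported in $D(0,1)$. Then
\[
\|\Phi(B)-\Phi(B^U)\|_p\le C_p\delta,\qquad
|\Phi(B)-\ell(1,0)|\le\Xi\delta^\gamma .
\]
So $\PP(|\Phi(B^U)-\ell(1,0)|>2)=O(e^{-pA})$ for every $p$. The events
$E_A=\{\Phi(B^U)>a(A)+2\}$ have the required properties.
\end{proof}

\begin{theorem}\label{time}
Under {\rm(C)} and $dH<1$, both statements of Theorem \ref{main}(2) hold with
$\sigma_t$ in place of $V(X_t)$.
\end{theorem}

\begin{proof}
We treat $X=B$ in the first two steps. Recall that $r^{dH-1}\ell^*([t,t+r])$ has
the law of $\ell^*([0,1])$. Fix $\eps\in(0,1/2)$, and let $E_A^{t,r}$ be the event
$E_A$ for the Brownian motion $W^{t,r}$.

\medskip\noindent\emph{Step 1: the uniform modulus of $\ell^*$.}
For a nondegenerate compact interval $J$, let
$w_J(r)=\sup\{\ell^*(I):I\subset J,\ |I|\le r\}$. Take $r=(1+\eps)^{-n}$. There
are $O(1/r)$ intervals of length $(1+\eps)r$ such that each $I$ in this supremum
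lies in one of them. Lemma \ref{tail}(i) with $A=(1+\eps)\log\frac1r$ and the
Borel--Cantelli lemma give, for large $n$,
\[
w_J(r)\le((1+\eps)r)^{1-dH}a\big((1+\eps)\log\tfrac1r\big).
\]
Now take $A=(1-2\eps)\log\frac1r$. Choose of the order of $r^{\eps-1}$ points
$s_i$, spaced $3r^{1-\eps}$ apart, with $[s_i,s_i+r]\subset J$. The events
$E_A^{s_i,r}$ are independent. The probability that none occurs is at most
$\exp(-r^{-\eps+o(1)})$. The probability that some $E_A^{s_i,r}$ occurs while
$\ell^*([s_i,s_i+r])\le r^{1-dH}a(A)$ is $O(r)$. Both bounds are summable in $n$,
so $w_J(r)\ge r^{1-dH}a(A)$ for large $n$. As $w_J$ is monotone and $\eps$ is
arbitrary,
\begin{equation}\label{unifB}
\lim_{r\downarrow0}\frac{w_J(r)}{r^{1-dH}(\log\frac1r)^{dH}}=\theta^{-dH}
\quad\text{a.s.}
\end{equation}

\medskip\noindent\emph{Step 2: the local modulus of $\ell^*$.}
For the upper bound, apply Lemma \ref{tail}(i) to $[t,t+r_n]$ with
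$r_n=(1+\eps)^{-n}$ and $A_n=(1+\eps)\log n$, and use the Borel--Cantelli lemma and
monotonicity. For the lower bound, take $r_n=n^{-n}$ and $A_n=(1-\eps)\log n$.
The sets $\{u:r_nn^{-\eps}\le|u-t|\le r_nn^\eps\}$ are disjoint, so the events
$E_{A_n}^{t,r_n}$ are independent. Their probabilities have a divergent sum, so
infinitely many occur. By the last bound of Lemma \ref{tail}(ii), it follows that
$\ell^*([t,t+r_n])>r_n^{1-dH}a(A_n)$ infinitely often. For both sequences,
$\log\log\frac1{r_n}\sim\log n$. Letting $\eps\downarrow0$, the upper limit equals
$\theta^{-dH}$.

\medskip\noindent\emph{Step 3: transfer to $X$.}
The local statement follows from Step 2 and Proposition \ref{compare}. For the
uniform one, note that \eqref{unifB} holds simultaneously for all the intervals
$J=[iT/m,(i+2)T/m]$, $0\le i\le m-2$, $m\ge2$. For fixed $m$, every sufficiently
short subinterval of $[0,T]$ lies in one of them. Apply Proposition
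\ref{compare} on each, and let $m\to\infty$, using the uniform continuity of
$|\det\sigma_t|^{-1}$.
\end{proof}

\subsection{The space variable}

Let $\psi\in\T_N$ with $NH\ge2$. For a deterministic invertible matrix $A$, define
\begin{equation}\label{q}
r_A(s)=\E\int\psi(x)\psi(x-AB_s)\,dx,\qquad
q_A(\psi)=2\int_0^\infty r_A(s)\,ds
=c_*\int\frac{|\hat\psi(\xi)|^2}{|A^{\top}\xi|^{1/H}}\,d\xi,
\end{equation}
where $\hat\psi(\xi)=\int e^{-i\xi\cdot x}\psi(x)\,dx$. The last equality follows
from Plancherel's theorem and
$\int_0^\infty e^{-bs^{2H}}ds=b^{-1/(2H)}\Gamma(1+\frac1{2H})$. We begin with the
conditional variance of a single rescaled block.

\begin{lemma}\label{variance}
Let $\psi$ be as above, and let $\varphi\in C_c^\infty$ with $\int\varphi=1$. Let
$y$ and $A$ be $\F_0$-measurable with $|A|,|A^{-1}|\le\Lambda$, and put
$Z_u=y-AB_u$. There is $c=c(H,d)>0$ such that, for all $R\ge1$ and $p\ge1$,
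\[
\bigg\|\E_0\Big(\int_0^R\psi(Z_u)\,du\Big)^2
-q_A(\psi)\,\E_0\int_0^R\varphi(Z_u)\,du\bigg\|_p\le C_pR^{1-dH-c},
\]
with $C_p$ independent of $y$ and $A$.
\end{lemma}

\begin{proof}
Fix $0<c<\min\{H/8,(1-dH)/8\}$. We may assume that $p$ is large. Set
\[
\Theta(u,s)=\E_0[\psi(Z_u)\psi(Z_{u+s})]-r_A(s)\,\E_0\varphi(Z_u).
\]
By Lemma \ref{smooth}, both $|r_A(s)|$ and $|\E_u\psi(Z_{u+s})|$ are at most
$C(1+s)^{-2}$. The conditional density of $Z_u$ given $\F_0$ is at most
$Cu^{-dH}$. Hence
\begin{equation}\label{Th1}
|\Theta(u,s)|\le Cu^{-dH}(1+s)^{-2}.
\end{equation}
For $u\ge4$, let $w=u-\sqrt u$ and
\[
G=B_u-\E_wB_u,\qquad P=\E_w(B_{u+s}-B_u),\qquad Q=B_{u+s}-B_u-P .
\]
The pair $(G,Q)$ is independent of $\F_w$. From \eqref{mvn},
\[
\|G\|_p\le C_pu^{H/2},\qquad
\|P\|_p\le C_p\,s\Big(\int_{\sqrt u}^\infty v^{2H-3}dv\Big)^{1/2}
\le C_p\,s\,u^{(H-1)/2}.
\]
Given $\F_0$, the vector $\E_wZ_u$ is Gaussian with covariance
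$\nu(u^{2H}-u^H)AA^\top$. Its density $g$ satisfies $g\le Cu^{-dH}$ and
$|\nabla g|\le Cu^{-(d+1)H}$. Given $\F_0$, $G$ and $Q$, the vector
$Z_u=\E_wZ_u-AG$ has density $g(\cdot+AG)$. As $P+Q$ has the law of $B_s$, we find
\begin{align*}
\E_0[\psi(Z_u)\psi(Z_u-AQ)]&=\E_0\int g(x+AG)\psi(x)\psi(x-AQ)\,dx\\
&=g(0)r_A(s)+O\big(u^{-dH}(u^{-H/2}+su^{(H-1)/2})\big).
\end{align*}
In the same way, $\E_0\varphi(Z_u)=g(0)+O(u^{-dH-H/2})$. Finally,
$Z_{u+s}=Z_u-AQ-AP$. By H\"older's inequality, replacing $Z_u-AQ$ by $Z_{u+s}$
above costs at most
\[
C\,\E_0\big[|\psi(Z_u)|\,|P|\big]\le Cu^{-dH(1-1/p)}(\E_0|P|^p)^{1/p}.
\]
For large $p$, these estimates give
\begin{equation}\label{Th2}
\|\Theta(u,s)\|_p\le C_p(1+s)\,u^{-dH-4c}.
\end{equation}
By \eqref{Th1}, this holds for $u<4$ too. The geometric mean of \eqref{Th1} and
\eqref{Th2}, with weights $3/4$ and $1/4$, is
$\|\Theta(u,s)\|_p\le C_pu^{-dH-c}(1+s)^{-5/4}$. The quantity to be estimated is
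\[
2\int_0^R\!\!\int_0^{R-u}\Theta(u,s)\,ds\,du
-2\int_0^R\E_0\varphi(Z_u)\int_{R-u}^\infty r_A(s)\,ds\,du .
\]
The first term has norm at most $C_pR^{1-dH-c}$. The second is bounded by
$C\int_0^Ru^{-dH}(R-u)^{-c}du\le CR^{1-dH-c}$.
\end{proof}

In the rest of this subsection, $f=L(T,\cdot)$ and
$\omega(\la)=\la^\rho\sqrt{2d\log(1/\la)}$. We first find the size of the largest
smooth fluctuation of $f$ at scale $\la$.

\begin{proposition}\label{wavelet}
Assume \eqref{param}, with $\beta'>\rho$ and $\eps<\min\{1,\rho/2\}$. Let
\[
v(x)=\int_0^Tq_{\sigma_u}(\psi)\,L(du,x).
\]
For each closed ball $D$ of positive radius, almost surely, as $\la=2^{-n}\to0$,
\[
\sqrt{1-\eps}\,\sup_D\sqrt v
\le\liminf\,\sup_D\frac{|\psi_\la*f|}{\omega(\la)}
\le\limsup\,\sup_D\frac{|\psi_\la*f|}{\omega(\la)}\le\sup_D\sqrt v .
\]
\end{proposition}

\begin{proof}
The assumptions imply $NH\ge2$ and $N>\rho$. The function $v$ has compact support,
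and it is continuous because $L$ and $u\mapsto q_{\sigma_u}(\psi)$ are. We use the
notation of Section \ref{sec:blocks} and put $R=\la^{-\eps}$.

In Steps 1--3, $x$ ranges over an arbitrary deterministic set $\G_n$ of $2^{O(n)}$
points. Asymptotic relations hold almost surely on $\Omega_\Lambda$, uniformly in
$x\in\G_n$. We use the following consequence of the Borel--Cantelli lemma. If
$2^{O(n)}$ random variables have $L^p$ norms at most $C_pb_n$ for every $p$, then
their maximum is at most $b_n\la^{-o(1)}$.

\medskip\noindent\emph{Step 1: few blocks contribute at a given point.}
Let $\chi_j(x)$ be the indicator of $\{|X_{t_{j-1}}-x|\le nh^H\}$. By \eqref{C}
and the modulus of continuity of $B$, on $I_j$ both $X$ and $Y$ stay within
$K\sqrt n\,h^H$ of $X_{t_{j-1}}$. So, for large $n$, $S_j(x)=0$ when
$\chi_j(x)=0$, and $X(I_j)\subset D(x,2nh^H)$ when $\chi_j(x)=1$. Since $f$ is
bounded, $h\sum_j\chi_j(x)\le K(nh^H)^d$. Thus, for large $n$,
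\[
\sum_j\chi_j(x)\le m:=n^{d+1}h^{dH-1}=n^{d+1}\la^{-2\rho}R^{dH-1}.
\]
Put $\1_j=\1_j(x)=\chi_j(x)\1\{\sum_{i\le j}\chi_i(x)\le m\}$. This variable is
$\F_{t_{j-1}}$-measurable, $\sum_j\1_j\le m$ always, and $\1_j=\chi_j$ for large
$n$.

Suppose that $Z_j=Z_j(x)$ are martingale differences for $(\F_{t_j})_j$ or for
$(\F_{t_{j+1}})_j$, whose conditional $p$-th absolute moments given the preceding
$\sigma$-field are at most $C_pb^p$ for every $p$. For $p\ge2$, the inequalities
of Burkholder and H\"older give
$\E|\sum\1_jZ_j|^p\le C_pm^{p/2-1}\E\sum\1_j|Z_j|^p\le C_pm^{p/2}b^p$. Hence
\begin{equation}\label{mart}
\Big|\sum_j\1_jZ_j\Big|\le b\sqrt m\,\la^{-o(1)}
=b\,\la^{-\rho-o(1)}R^{-(1-dH)/2}=o(b\la^{-\rho}).
\end{equation}

\medskip\noindent\emph{Step 2: martingale approximation.}
Define
\[
M^x_s=\sum_j\1_j(x)\big(\E_{s\vee t_j}S_j(x)-\E_{t_j}S_j(x)\big),
\qquad0\le s\le T.
\]
Each $S_j(x)$ is a bounded functional of $\F_{t_j}$-measurable data and of the
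increments of $W$ on $I_j$. By the martingale representation theorem, $M^x$ is a
continuous martingale. Its $j$-th summand varies only on $I_j$. Consequently
\begin{equation}\label{orth}
\langle M^x,M^{x'}\rangle=0\qquad\text{if }|x-x'|>2nh^H .
\end{equation}
By \eqref{freeze} and the boundedness of $f$,
\[
\psi_\la*f(x)=\sum_j\1_jS_j(x)+O(\la^{\beta'}+\la^{2\rho-\eps})
=\sum_j\1_jS_j(x)+o(\la^\rho).
\]
Lemma \ref{smooth} gives
\begin{equation}\label{condmean}
|\E_{t_j}S_j|\le C\la^{-d}\int_0^\infty\min\{1,\la s^{-H}\}^{d+N}ds
\le C\la^{2\rho}.
\end{equation}
Apply \eqref{mart} to $Z_j=\E_{t_j}S_j-\E_{t_{j-1}}S_j$ with $b=\la^{2\rho}$.
Together with \eqref{Sbounds}, this shows that
$\sum\1_j\E_{t_j}S_j=o(\la^\rho)$. Therefore
\begin{equation}\label{approx}
\psi_\la*f(x)=M_T^x+o(\la^\rho).
\end{equation}

\medskip\noindent\emph{Step 3: the bracket.}
Let $\Gamma_j$ be the increment over $I_j$ of the bracket of
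$s\mapsto\E_sS_j$. Then $\langle M^x\rangle_T=\sum\1_j\Gamma_j$ and
$\E_{t_j}\Gamma_j=\E_{t_j}S_j^2-(\E_{t_j}S_j)^2$. By \eqref{Sbounds} and the
Burkholder--Davis--Gundy inequality, \eqref{mart} applies to
$\Gamma_j-\E_{t_j}\Gamma_j$ with $b=\la^{4\rho-2\eps}\le\la^{3\rho}$. By
\eqref{condmean}, $\sum\1_j(\E_{t_j}S_j)^2\le Cm\la^{4\rho}=o(\la^{2\rho})$. So
\[
\langle M^x\rangle_T=\sum_j\1_j\E_{t_j}S_j^2+o(\la^{2\rho}).
\]
Fix $\varphi\in C_c^\infty$ with integral $1$. Let $\tilde S_j$ be defined as
$S_j$ with $\varphi$ in place of $\psi$, and let
$q_j=q_{\bar\sigma_{t_{j-1}}}(\psi)$. We have
$S_j=\la^{2\rho}\int_0^R\psi(y-AB'_u)\,du$, where
\[
y=\la^{-1}(x-Y_{t_j}),\qquad A=\bar\sigma_{t_{j-1}},\qquad
B'_u=\la^{-1}(B_{t_j+\la^{1/H}u}-B_{t_j}),
\]
and likewise for $\tilde S_j$. Lemma \ref{variance} therefore gives
\[
\sum_j\1_j\big|\E_{t_j}S_j^2-\la^{2\rho}q_j\E_{t_j}\tilde S_j\big|
\le m\,\la^{4\rho-o(1)}R^{1-dH-c}=o(\la^{2\rho}).
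\]
Next, \eqref{mart} with $b=\la^{2\rho-\eps}$ shows that
$\sum\1_jq_j(\tilde S_j-\E_{t_j}\tilde S_j)=o(1)$. Finally,
$\1_j\tilde S_j=\tilde S_j$ for large $n$, as in Step 1. By \eqref{freeze}, the
boundedness of $f$ and the uniform continuity of $q_{\sigma_u}(\psi)$,
\[
\sum_jq_j\tilde S_j(x)=\int_0^Tq_{\sigma_u}(\psi)\varphi_\la(x-X_u)\,du+o(1)
=\varphi_\la*v(x)+o(1).
\]
We conclude that
\begin{equation}\label{bracket}
\la^{-2\rho}\langle M^x\rangle_T=v(x)+o(1).
\end{equation}

\medskip\noindent\emph{Step 4: the upper bound.}
Fix rational $\kappa,w>0$. Let $\G_n\subset D$ be a $\la^{1+\kappa}$-net of $D$
with $O(\la^{-d(1+\kappa)})$ points. By the exponential martingale inequality,
\[
\PP\Big(|M^x_T|>\sqrt{(1+2\kappa)w}\;\omega(\la),\
\langle M^x\rangle_T\le w\la^{2\rho}\Big)\le2\la^{d(1+2\kappa)}.
\]
This is summable over $x\in\G_n$ and $n$. By \eqref{approx} and \eqref{bracket},
on the event $\{\sup_Dv<w\}$ we obtain
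$\limsup\max_{\G_n}|\psi_\la*f|/\omega(\la)\le\sqrt{(1+2\kappa)w}$. By Theorem
\ref{exist}, $f\in C^\gamma$ for every $\gamma<\rho$. The vanishing moments of
$\nabla\psi$ then give $\|\nabla(\psi_\la*f)\|_\infty\le K\la^{\gamma-1}$. Taking
$\gamma>\rho-\kappa$, we see that replacing $\G_n$ by $D$ costs $o(\la^\rho)$.
This proves the upper bound.

\medskip\noindent\emph{Step 5: the lower bound.}
Fix rational numbers $0<w<w'$ and a ball $D'\subset D$ with rational center and
radius. Let $\G_n\subset D'$ consist of $\la^{-d(1-\eps H)+o(1)}$ points at mutual
distances greater than $2nh^H$. By \eqref{orth} and Knight's theorem
\cite[Chapter V, \S1]{RY}, on an enlarged space there are independent linear
Brownian motions $b^x$, $x\in\G_n$, with
\[
\la^{-\rho}M_T^x=b^x\big(\la^{-2\rho}\langle M^x\rangle_T\big).
\]
Let $y_n=(2d(1-\eps)w\log\frac1\la)^{1/2}$. By the Markov property at time $w$,
\[
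\PP\Big(\min_{[w,w']}b^x\ge y_n\Big)\ge c\,\PP\big(b^x(w)\ge y_n+1\big)
=\la^{d(1-\eps)+o(1)}.
\]
Independence now gives
\[
\PP\Big(\la^{-2\rho}\langle M^x\rangle_T\in[w,w']\text{ and }
M_T^x<\la^\rho y_n\text{ for all }x\in\G_n\Big)
\le\exp\big(-\la^{-d\eps(1-H)+o(1)}\big),
\]
which is summable in $n$. By \eqref{approx} and \eqref{bracket}, the lower limit in
the statement is at least $\sqrt{(1-\eps)w}$ on the event
$\{w<v<w'\text{ on }D'\}$. As $v$ is continuous, the lower bound follows by
varying $w$, $w'$ and $D'$.
\end{proof}

We now pass from smooth test functions to finite differences.

\begin{theorem}\label{space}
Assume {\rm(C)}, $dH<1$ and $\beta>\rho$. Let $k>\rho$ be an integer, and put
\[
v_k(x,z)=c_k\int_0^T\frac{|\sigma_u^{-1}z|^{2\rho}}{|\det\sigma_u|}\,L(du,x).
\]
Almost surely, for all $z\in\R^d$, and for $D=\R^d$ as well as all balls $D$ with
rational center and positive rational radius,
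\begin{equation}\label{spacelim}
\lim_{\la\downarrow0}\ \sup_D\frac{|\Delta^k_{\la z}f|}{\omega(\la)}
=\sup_D\sqrt{v_k(\cdot,z)} .
\end{equation}
Moreover, for every bounded set $E\subset\R^d$,
\begin{equation}\label{equi}
\lim_{\kappa\downarrow0}\ \limsup_{\la\downarrow0}\
\sup_{z,z'\in E,\ |z-z'|\le\kappa}
\frac{\|\Delta^k_{\la z}f-\Delta^k_{\la z'}f\|_\infty}{\omega(\la)}=0 .
\end{equation}
\end{theorem}

\begin{proof}
First let $\la=2^{-n}$. Take $\eps$ and $N$ as in Proposition \ref{wavelet} and a
mollifier $\varphi$ of order $N$, and put $u_l=\varphi_{2^{-l}}*f$. Apply that
proposition to $\varphi_{1/2}-\varphi$ and its derivatives. Since $f$ has compact
support, we get
\begin{equation}\label{besov}
\|\nabla^i(u_{l+1}-u_l)\|_\infty\le K2^{-l(\rho-i)}\sqrt{l+1},
\qquad l\ge0,\quad0\le i\le k.
\end{equation}
For an integer $p\ge1$, let $\Psi=\varphi_{2^{-p}}-\varphi_{2^p}$ and
$g_n=u_{n+p}-u_{n-p}=\Psi_\la*f$. Write $f-g_n$ as the sum of $u_0$ and the terms
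$u_{l+1}-u_l$ with $l<n-p$ or $l\ge n+p$. Use \eqref{besov} with $i=k$ in the
first range and $i=0$ in the second. This gives
\begin{equation}\label{cut}
\limsup_{n\to\infty}\ \sup_{z\in E}
\frac{\|\Delta^k_{\la z}(f-g_n)\|_\infty}{\omega(\la)}
\le K\big(2^{-p(k-\rho)}+2^{-p\rho}\big),
\end{equation}
with $K$ independent of $p$. By \eqref{besov} again,
$\|\nabla g_n\|_\infty\le K_p\,\omega(\la)/\la$. These two bounds prove
\eqref{equi} along dyadic $\la$.

Next, $\Delta_{\la z}^kg_n=(\Delta_z^k\Psi)_\la*f$, and $\Delta_z^k\Psi\in\T_N$.
As $p\to\infty$, $\hat\Psi$ stays bounded and tends to $1$ off the origin. By
dominated convergence and the substitution $\xi\mapsto A^\top\xi$,
\[
q_A(\Delta_z^k\Psi)\longrightarrow
c_*\int\frac{|e^{i\xi\cdot z}-1|^{2k}}{|A^\top\xi|^{1/H}}\,d\xi
=c_k\frac{|A^{-1}z|^{2\rho}}{|\det A|},
\]
uniformly for $A$ in compact sets of invertible matrices. Apply Proposition
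\ref{wavelet} to $\Delta_z^k\Psi$, and let $p\to\infty$ using \eqref{cut}. Then let
$\eps\downarrow0$ along a sequence. We obtain \eqref{spacelim} along dyadic $\la$
for all rational $z$. By the dyadic form of \eqref{equi} and the continuity of
$v_k$, the convergence holds locally uniformly in $z\in\R^d$.

Finally, write a general $\la$ as $s2^{-n}$ with $s\in(1/2,1]$. Then
$\la z=2^{-n}(sz)$, $\omega(\la)\sim s^\rho\omega(2^{-n})$ and
$v_k(x,sz)=s^{2\rho}v_k(x,z)$. Both assertions follow.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
The solution of \eqref{sde} satisfies (C) with $\sigma_t=V(X_t)$ and any positive
$\beta<\min\{1,(1-H)/H\}$. Parts (1) and (2) follow from Theorems \ref{exist},
\ref{singular} and \ref{time}.

In part (3) we may take $t=T$. Suppose first that $\rho<1$. As
$\rho\le(1-H)/(2H)$, we can choose $\beta>\rho$. The measure $L(du,x)$ is carried
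by $\{u:X_u=x\}$, where $\sigma_u=V(x)$. So Theorem \ref{space} gives the limit,
and Theorem \ref{exist} gives $L(T,\cdot)\in C^\gamma$ for $\gamma<\rho$.

Suppose now that $\rho\ge1$. Since $H>1/4$, this forces $d=1$, $\rho<3/2$ and
$k\ge2$. Let $F(x)=\int_0^xdy/V(y)$, a smooth diffeomorphism of $\R$. The chain
rule for geometric rough paths gives the Lamperti transform
\[
F(X_t)=F(x_0)+B_t+\int_0^t(V_0/V)(X_s)\,ds .
\]
Thus $F(X)$ satisfies (C) with $\sigma=1$, $\eta=1$ and $\beta=2\rho$. Let $f$ be
its local time at time $T$. Then $L(T,x)=|F'(x)|f(F(x))$, and both functions are
in $C^\gamma$ for $\gamma<\rho$. Fix $\gamma\in(3/4,1)$. For $0\le i\le k$,
uniformly in $x$ as $y\to0$,
\[
L(T,x+iy)=|F'(x)|\,f\big(F(x)+iF'(x)y\big)
+\big(|F'(x+iy)|-|F'(x)|\big)f(F(x))+O(|y|^{2\gamma}).
\]
Take the $k$-th difference in $i$. The middle term contributes $O(|y|^k)$, and
$2\gamma>\rho$. Hence
\[
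\Delta^k_{\la z}L(T,x)=|F'(x)|\,\big(\Delta^k_{\la F'(x)z}f\big)(F(x))
+o(\la^\rho).
\]
Cover a neighborhood of the support of $f$ by finitely many short rational
intervals. On each of them, use \eqref{equi} to replace $F'\circ F^{-1}$ by a
constant, and apply \eqref{spacelim}. Letting the lengths tend to $0$, we find
that the limit in (3) exists and equals
\[
\sup_x|F'(x)|\big(c_k|F'(x)z|^{2\rho}f(F(x))\big)^{1/2}
=\sup_x\left(\frac{c_k|z/V(x)|^{2\rho}L(T,x)}{|V(x)|}\right)^{1/2}.
\]

In both cases the limit is positive for $z\ne0$. If $L(T,\cdot)$ were in $C^\rho$,
its $k$-th differences would be $O(\la^\rho)$ and the limit would vanish.
\end{proof}

\begin{remark}
Condition (C) also covers equations with $d'>d$ driving noises. Suppose that $V$
is a $d\times d'$ matrix with $VV^\top$ uniformly positive definite. Put
$\Sigma=(VV^\top)^{1/2}$ and $O_u=(\Sigma^{-1}V)(X_u)$, extended by constants
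outside $[0,T]$. By L\'evy's characterization, $d\tilde W=O\,dW$ defines a
$d$-dimensional Brownian motion. Let $\tilde B$ be obtained from it by
\eqref{mvn}, and set $\mathcal R_{s,t}=\tilde B_t-\tilde B_s-O_s(B_t-B_s)$.

Let $r=t-s$ and $g=k_H(t,\cdot)-k_H(s,\cdot)$. Cut $(-\infty,t]$ at the points
$s_l=s-2^lr$, $l\ge0$. The piece $J_l$ with left endpoint $s_l$ contributes
\[
\int_{J_l}g(u)(O_u-O_{s_l})\,dW_u+(O_{s_l}-O_s)\int_{J_l}g(u)\,dW_u
\]
to $\mathcal R_{s,t}$. We have $\|g\|_{L^2(J_l)}\le Cr^H2^{l(H-1)}$, and the
standard moment bounds for $X$ \cite{FV} give $\|O_u-O_v\|_p\le C_p|u-v|^a$ for
$0<a<H$. By the Burkholder--Davis--Gundy and H\"older inequalities,
$\|\mathcal R_{s,t}\|_p\le C_pr^{H+a}$ whenever $a<\min\{H,1-H\}$. Since
$\mathcal R_{s,t}-\mathcal R_{s,u}-\mathcal R_{u,t}=(O_u-O_s)(B_t-B_u)$, dyadic
chaining yields $|\mathcal R_{s,t}|\le K(t-s)^\eta$ for every
$\eta<\min\{2H,1\}$. So $X$ satisfies (C) relative to $\tilde B$, with
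$\sigma_t=\Sigma(X_t)$. Parts (1) and (2) of Theorem \ref{main}, and part (3) when
$\rho<1$, therefore hold with $\Sigma$ in place of $V$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BMX} D. Baraka, T. Mountford, Y. Xiao: H\"older properties of local times
for fractional Brownian motions. {\it Metrika} {\bf 69} (2009), 125--152.

\bibitem{BLM} O. Butkovsky, K. L\^e, L. Mytnik: Stochastic equations with singular
drift driven by fractional Brownian motion. arXiv:2302.11937.

\bibitem{CLRS} X. Chen, W. V. Li, J. Rosi\'nski, Q.-M. Shao: Large deviations for
local times and intersection local times of fractional Brownian motions and
Riemann--Liouville processes. {\it Ann. Probab.} {\bf 39} (2011), 729--778.

\bibitem{FP} N. Fournier, J. Printems: Absolute continuity for some
one-dimensional processes. {\it Bernoulli} {\bf 16} (2010), 343--360.

\bibitem{Fr} M. Friesen: Regular occupation measures of Volterra processes.
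arXiv:2404.05381.

\bibitem{FV} P. Friz, N. Victoir: {\it Multidimensional Stochastic Processes as
Rough Paths.} Cambridge University Press (2010).

\bibitem{GH} D. Geman, J. Horowitz: Occupation densities. {\it Ann. Probab.}
{\bf 8} (1980), 1--67.

\bibitem{HTV} M. Hinz, J. M. T\"olle, L. Viitasaari: Lower path regularity in all
dimensions. arXiv:2605.27713.

\bibitem{HNX} Y. Hu, D. Nualart, F. Xu: Central limit theorem for an additive
functional of the fractional Brownian motion. arXiv:1111.4419.

\bibitem{JNNP} A. Jaramillo, I. Nourdin, D. Nualart, G. Peccati: Limit theorems
for additive functionals of the fractional Brownian motion. arXiv:2107.14294.

\bibitem{Ke} H. Kesten: An iterated logarithm law for local time. {\it Duke Math.
J.} {\bf 32} (1965), 447--456.

\bibitem{Le} K. L\^e: A stochastic sewing lemma and applications. {\it Electron.
J. Probab.} {\bf 25} (2020), paper no. 38.

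\bibitem{LO} S. Lou, C. Ouyang: Local times of stochastic differential equations
driven by fractional Brownian motions. {\it Stochastic Process. Appl.} {\bf 127}
(2017), 3643--3660.

\bibitem{Mc} H. P. McKean: A H\"older condition for Brownian local time. {\it J.
Math. Kyoto Univ.} {\bf 1} (1962), 195--201.

\bibitem{NX} D. Nualart, F. Xu: Central limit theorem for an additive functional
of the fractional Brownian motion II. arXiv:1304.6426.

\bibitem{Pe} E. Perkins: The exact Hausdorff measure of the level sets of Brownian
motion. {\it Z. Wahrsch. Verw. Gebiete} {\bf 58} (1981), 373--388.

\bibitem{Ra} D. Ray: Sojourn times of diffusion processes. {\it Illinois J. Math.}
{\bf 7} (1963), 615--630.

\bibitem{RY} D. Revuz, M. Yor: {\it Continuous Martingales and Brownian Motion.}
Third edition, Springer (1999).

\bibitem{SSV} T. Sottinen, E. S\"onmez, L. Viitasaari: On the existence and
regularity of local times. arXiv:2211.01464.

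\bibitem{Xi} Y. Xiao: H\"older conditions for the local times and the Hausdorff
measure of the level sets of Gaussian random fields. {\it Probab. Theory Related
Fields} {\bf 109} (1997), 129--157.

\end{thebibliography}
\end{document}
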